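\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\BTR}{\operatorname{BTR}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Ex}{\operatorname{\mathbf E}}
\newcommand{\Prx}{\operatorname{\mathbf{Pr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{On Recruiting Buyers in Double Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a double auction with $m$ buyers and $n$ sellers in which the buyers' distribution stochastically
dominates the sellers'. \citet*{BGG20} asked how many buyers must be added before a prior-independent mechanism
attains the first-best gains from trade of the original market. They showed that $n(m+4\sqrt m)$ buyers suffice,
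and for a single seller they left a gap between $\lfloor\log_2 m\rfloor$ and $4\sqrt m$. We prove that the answer
is $\Theta(1+\min\{\sqrt m,\,m/n\})$ for all $m$ and $n$. The upper bound is attained by buyer trade reduction,
and the lower bound holds even for randomized mechanisms. When $n=o(\sqrt m)$ we also find the leading constant:
the answer is $(0.8047\ldots+o(1))\sqrt m$. Our analysis rests on a measure of balancedness that ignores the
values of the agents, together with a correlation inequality.
\end{abstract}

\section{Introduction}

In a two-sided market, no mechanism is at once efficient, truthful, individually rational and free of deficit
\citep{MS83}. There are two common responses to this obstacle. One is to approximate the efficient outcome,
usually with the help of a known prior. The other, which follows \citet{BK96}, is to keep the mechanism simple
and independent of the prior, and to make up for its losses by bringing more participants to the market.

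This paper determines the cost of the second approach when only buyers can be recruited. Each of $n$ sellers
owns one copy of a good, and each of $m$ buyers wants one copy. Values are drawn independently from $F_B$ and
costs from $F_S$. The designer knows only that $F_B$ first-order stochastically dominates $F_S$. She recruits $k$
more buyers from $F_B$, and wants her expected gains from trade to be at least those of the efficient allocation
in the original market. We write $k^*(m,n)$ for the least $k$ that makes this possible. Since the sellers do not
change, the same number answers the corresponding question about welfare.

Our approach resembles the analysis of the random sampling auction for digital goods by \citet*{AMS13}. They
bound the revenue by a measure of how balanced a random partition of the bids is. This measure does not involve
the bid values, and they average over all of its levels instead of conditioning on one good event. A double
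auction contains a random partition too: once the agents are sorted by quantile, the sellers occupy a uniformly
random set of positions. We bound the loss of trade reduction in terms of a balancedness variable $Z$ of this
partition, and integrate over $Z$. Averaging over all levels is important here, because in the worst case both
the loss and the benefit of the recruits come from events of exponentially small probability.

\paragraph{Related work.}
Trade reduction is due to \citet{M92}. Our question, and the variant called buyer trade reduction ($\BTR$), are
due to \citet{BGG20}. They proved that one recruit suffices if $F_B=F_S$, and that without any assumption on the
distributions no finite number suffices for anonymous deterministic mechanisms. Under stochastic dominance they
proved $k^*(m,1)\le4\sqrt m$ and $k^*(m,n)\le n(m+4\sqrt m)$. They also showed that with one seller,
$\lfloor\log_2m\rfloor$ recruits are not enough for any anonymous deterministic mechanism. As far as we know,
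these are the best previous bounds for recruiting buyers when $m>n$.

\citet*{CLMZ24} showed that a constant number of recruits suffices if \emph{both} sides of the market may be
enlarged. Their proof compares one favorable event with one unfavorable event, and does not change the one-sided
bounds above. A separate line of work approximates the first best without recruiting, by mechanisms that rely on
the prior; see \citet{DMSW22} and, for recent tight bounds, \citet{BWZ26}.

\paragraph{Results.}
Throughout the paper,
\[
    \mu=\min\Bigl\{\sqrt m,\ \frac mn\Bigr\}
    \qquad\text{and}\qquad
    \kappa=\max_{u>0}\frac{\ln(1+u^2)}{u}=0.8047\ldots
\]
We prove the following; Table~\ref{tab:results} compares these bounds with the earlier ones.

\begin{enumerate}[I.]
\item \textbf{Upper bounds:} $\BTR$ attains the first best of the original market (Theorem~\ref{thm:upper})
    \begin{itemize}
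    \item with $k\ge\kappa\sqrt m+7$ recruits, for any number of sellers;
    \item with $k\ge m/(n-1)+1$ recruits, if $n\ge2$.
    \end{itemize}
    In particular $k^*(m,n)\le2\mu+8$. This bound decreases with $n$, whereas the previous one increases.

\item \textbf{Lower bounds:} Every mechanism, randomized or not, needs (Theorem~\ref{thm:lower})
    \begin{itemize}
    \item at least $\max\{1,\mu/1000\}$ recruits, so that $k^*(m,n)=\Theta(1+\mu)$;
    \item at least $(\kappa-o(1))\sqrt m$ recruits if $n=o(\sqrt m)$, so that in this range $\BTR$ is optimal
    up to lower order terms.
    \end{itemize}

\item \textbf{Pricing at a sample:} With one buyer and one seller, a price drawn from $F_B$ guarantees exactly
$3/8$ of the first best (Theorem~\ref{thm:sample}). \citet{BGG20} had placed this constant between $1/4$ and
$7/16$.
\end{enumerate}

Our contribution to the recruiting question concerns markets in which buyers outnumber sellers. When $m=O(n)$ the
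upper bound is a constant, which we do not optimize and for which we claim no priority. When $n=\Omega(\sqrt m)$
we determine the order of $k^*$, but not its leading constant.

\section{Preliminaries}

We list the values of the buyers as $b_1\ge b_2\ge\cdots$ and the costs of the sellers as
$s_1\le s_2\le\cdots$. The \emph{gains from trade} of an outcome are the total value of the buyers who are served
minus the total cost of the sellers who sell.

\begin{definition}[$\OPT$]
The \emph{first best} of a profile is $\sum_i\max\{b_i-s_i,0\}$, the sum being over the indices present on both
sides. Its expectation with $j$ buyers and $n$ sellers is $\OPT(j,n)$.
\end{definition}

\begin{definition}[$\BTR$]
Let $q$ be the number of indices $i$ with $b_i\ge s_i$, and let $b_{q+1}=-\infty$ if there are only $q$ buyers.
If $q=0$, nobody trades. If $q\ge1$ and $b_{q+1}\ge s_q$, the first $q$ pairs trade at price $b_{q+1}$. Otherwise
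the first $q-1$ pairs trade, with the buyers paying $b_q$ and the sellers receiving $s_q$. The expected gains from
trade with $j$ buyers and $n$ sellers are $\BTR(j,n)$.
\end{definition}

\begin{definition}[$k^*$]
A possibly randomized mechanism is \emph{admissible} if it does not depend on $F_B$ or $F_S$, never serves more
buyers than it buys copies, and is truthful, individually rational and free of deficit. The last three conditions
must hold at every profile, but only in expectation over the mechanism's coins. A mechanism for $m+k$ buyers and
$n$ sellers is \emph{successful} if its expected gains from trade are at least $\OPT(m,n)$ whenever $F_B$
dominates $F_S$. The least $k$ for which an admissible successful mechanism exists is $k^*(m,n)$.
\end{definition}

$\BTR$ is deterministic and admissible \citep{BGG20}.

\paragraph{Assumptions.}
Values and costs are non-negative and have finite means. We allow atoms and assume no regularity. For a
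\emph{threshold} $\theta\ge0$, put
\[
    y=y(\theta)=\Prx_{b\sim F_B}[b>\theta],\qquad a=a(\theta)=\Prx_{s\sim F_S}[s>\theta].
\]
Dominance means that $a\le y$ for every $\theta$.

\paragraph{Notation.}
The enlarged market has $N=m+k$ buyers. For $u\in(0,1)$ let $Q_B(u)=\min\{\theta\ge0: y(\theta)\le u\}$, and
define $Q_S$ from $a$ in the same way. Both functions are non-increasing, and $Q_S\le Q_B$. We draw independent
uniform \emph{quantiles} $U_1,U_2,\ldots$ for the buyers and $V_1,\ldots,V_n$ for the sellers. The values are
$Q_B(U_i)$ and the costs are $Q_S(V_i)$. A value exceeds $\theta$ exactly when its quantile is below $y$, and a
cost is at most $\theta$ exactly when its quantile is at least $a$.

For a fixed threshold, define
\begin{align*}
    B_j&=|\{i\le j:U_i<y\}|, & S(t)&=|\{i\le n:V_i\ge t\}|, & g_j(t)&=\Prx[B_j<S(t)].
\end{align*}
Thus $B_j\sim\Bin(j,y)$ and $S(t)\sim\Bin(n,1-t)$ are independent, and $g_j(t)$ is non-increasing in both $j$ and
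$t$. We abbreviate $B_N$ to $B$. Finally, let
\begin{align*}
    X&=\min\bigl(\{U_i: i\le N,\ U_i\ge y\}\cup\{1\}\bigr),\\
    Z&=\begin{cases}\max\{t:S(t)\ge B\}&\text{if }1\le B\le n,\\ -\infty&\text{otherwise.}\end{cases}
\end{align*}
The variable $Z$ is the $B$-th largest quantile of a seller. It measures balancedness: it says how far we can
raise the cutoff $t$ while keeping one seller for each buyer above the threshold. Given $y$, neither $X$ nor $Z$
depends on the values or costs.

We use three standard facts, whose proofs are in Appendix~\ref{app:proofs}. The first is the usual decomposition
of gains from trade over thresholds, and the second is Chebyshev's case of the FKG inequality \citep{FKG71}.

\begin{proposition}\label{prop:layers}
$\OPT(j,n)=\int_0^\infty\Ex[\min\{B_j,S(a)\}]\,d\theta$, and
\[
    \OPT(N,n)-\OPT(m,n)=\int_0^\infty y\sum_{j=m}^{N-1}g_j(a)\,d\theta .
\]
\end{proposition}

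\begin{lemma}\label{lem:corr}
Let $W$ be an integer random variable, and let $\varphi,\psi$ be bounded and monotone on its support. If they are
monotone in the same direction, then $\Ex[\varphi(W)\psi(W)]\ge\Ex[\varphi(W)]\Ex[\psi(W)]$. If they are monotone
in opposite directions, the inequality is reversed.
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $0<p<1$ and $1\le\ell\le L$, and suppose that $\lambda=\frac{\ell(1-p)}{(L-\ell+1)p}<1$. Put
$\pi=\Prx[\Bin(L,p)=\ell]$. Then for all $j\le L$,
\[
    \Prx[\Bin(j,p)\le\ell]\le(1-p)^{j-L}\,\frac{\pi}{1-\lambda},
    \qquad
    \Prx[\Bin(j,p)<\ell]\le(1-p)^{j-L}\,\frac{\lambda\pi}{1-\lambda}.
\]
\end{lemma}

\section{The Upper Bound}\label{sec:upper}

Our goal in this section is the following guarantee for buyer trade reduction.

\begin{theorem}\label{thm:upper}
$\BTR(m+k,n)\ge\OPT(m,n)$ holds if $k\ge\kappa\sqrt m+7$. It also holds if $n\ge2$ and $k\ge m/(n-1)+1$.
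\end{theorem}

We first bound the loss of $\BTR$ by an event involving $Z$, and then integrate over $Z$. This reduces the theorem
to one inequality between binomial probabilities. For large $n$ that inequality is immediate. For small $n$ it
needs an estimate of how quickly $g_j$ decays with $j$.

\begin{lemma}\label{lem:valuefree}
$\OPT(N,n)-\BTR(N,n)\le\int_0^\infty\Prx[a\le Z<X]\,d\theta$.
\end{lemma}
\begin{proof}
$\BTR$ loses $b_q-s_q$ if $q\ge1$ and $b_{q+1}<s_q$, and loses nothing otherwise. So its loss is the length of the
set of thresholds with
\[
    b_{q+1}<s_q\le\theta<b_q .
\]
For such a threshold, $B=q$ and $S(a)\ge q$, hence $Z\ge a$. Suppose that $Z\ge X$. Then $X<1$, so $X$ is the
quantile of a buyer and $b_{q+1}=Q_B(X)$. At least $q$ sellers have quantile at least $X$, and each of them has
cost at most $Q_S(X)\le Q_B(X)=b_{q+1}$. This contradicts $s_q>b_{q+1}$. Hence $a\le Z<X$, and the claim follows
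by taking expectations.
\end{proof}

Since $X\ge y$, the event in Lemma~\ref{lem:valuefree} splits into $\{y\le Z<X\}$ and $\{a\le Z<y\}$. The first
part is present even when $F_B=F_S$. We treat it by the random labeling that \citet{BGG20} used for that case.

\begin{lemma}\label{lem:high}
$\Prx[y\le Z<X]\le y\,g_{N-1}(y)$.
\end{lemma}
\begin{proof}
Sort the $M=N+n$ quantiles in increasing order, and let $R=B+n-S(y)$ be the number of them below $y$. Given the
sorted list, $R$ is fixed and the positions of the sellers form a uniformly random $n$-subset.

Suppose that $y\le Z<X$. Then $1\le B\le S(y)$, so $1\le R\le n$. Also $S(X)<B$, so at least $B+n-S(X)\ge n+1$
quantiles lie below $X$. No buyer has a quantile in $[y,X)$. Therefore positions $R+1,\ldots,n+1$ all belong to
sellers. Given $R=r$, this has probability
\[
    \frac{n(n-1)\cdots r}{M(M-1)\cdots(M-n+r)}
    =\frac rM\prod_{i=0}^{n-r-1}\frac{n-i}{M-1-i}\le\frac rM .
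\]
It follows that
\begin{align*}
    \Prx[y\le Z<X]&\le\Ex\bigl[(R/M)\,\mathbf 1\{R\le n\}\bigr]\\
    &=\Prx[U_N<y,\ R\le n] &&\text{as the $M$ quantiles are exchangeable}\\
    &=y\Prx[B_{N-1}<S(y)] &&\text{as $R=B_{N-1}+1+n-S(y)$ if $U_N<y$.}\qedhere
\end{align*}
\end{proof}

The second part is the price of allowing $F_B\ne F_S$. We bound it one level of $Z$ at a time.

\begin{lemma}\label{lem:low}
$\Prx[a\le Z<y]\le y\,\dfrac{N+n-1}{n}\,\bigl(g_{N-1}(a)-g_{N-1}(y)\bigr)$.
\end{lemma}
\begin{proof}
Let $S'(t)\sim\Bin(n-1,1-t)$ be independent of the buyers, and put
\[
    w_t(i)=\Prx[B_{N-1}=i]\,\Prx[S'(t)=i].
\]
We have $Z=t$ when one seller has quantile $t$ and exactly $B-1$ of the others have larger quantiles. Moreover
$\Prx[B=i+1]=\frac{Ny}{i+1}\Prx[B_{N-1}=i]$. So the density of $Z$ on $(0,1)$ is
\begin{equation}\label{eq:density}
    n\Prx[S'(t)=B-1]=nNy\sum_{i\ge0}\frac{w_t(i)}{i+1}.
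\end{equation}
On the other hand, $\frac{d}{dt}\Prx[S(t)>i]=-n\Prx[S'(t)=i]$, which gives
\begin{equation}\label{eq:derivative}
    -g_{N-1}'(t)=n\sum_{i\ge0}w_t(i).
\end{equation}

We compare the two sums for $0<t\le y<1$; the case $y=1$ follows by continuity. As a function of $i$, the weight
$w_t(i)$ is proportional to $\binom{N-1}{i}\binom{n-1}{i}\xi^i$, where $\xi=\frac{y(1-t)}{(1-y)t}\ge1$. Let $W$
take the value $i$ with probability proportional to $\binom{N-1}{i}\binom{n-1}{i}$. Then
\begin{align*}
    \frac{\sum_iw_t(i)/(i+1)}{\sum_iw_t(i)}
    &=\frac{\Ex[\xi^W/(W+1)]}{\Ex[\xi^W]}\le\Ex\Bigl[\frac1{W+1}\Bigr] &&\text{by Lemma~\ref{lem:corr}}\\
    &=\frac{\frac1N\sum_i\binom N{i+1}\binom{n-1}{i}}{\sum_i\binom{N-1}{i}\binom{n-1}{i}}
      =\frac{\frac1N\binom{N+n-1}{n}}{\binom{N+n-2}{n-1}} &&\text{by Vandermonde's identity}\\
    &=\frac{N+n-1}{Nn}.
\end{align*}
By \eqref{eq:density} and \eqref{eq:derivative}, the density of $Z$ at $t\le y$ is at most
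$-y\,\frac{N+n-1}{n}\,g_{N-1}'(t)$. Integrating over $t\in[a,y]$ proves the lemma.
\end{proof}

For the rest of this section, let $K=k-1$ and $J=N-1=m+K$.

\begin{lemma}\label{lem:sufficient}
Suppose that $k\ge1$, and that for all $0\le a\le y$ with $0<y<1$,
\begin{equation}\label{eq:star}
    \sum_{j=m}^{J-1}g_j(a)\ \ge\ \frac Jn\,\bigl(g_J(a)-g_J(y)\bigr).
\end{equation}
Then $\BTR(N,n)\ge\OPT(m,n)$.
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:star} are polynomials in $a$ and $y$, so it also holds for $y\in\{0,1\}$.
Lemmas~\ref{lem:valuefree}, \ref{lem:high} and \ref{lem:low} give
\begin{equation}\label{eq:loss}
    \OPT(N,n)-\BTR(N,n)\le\int_0^\infty y\Bigl(g_J(a)+\frac Jn\bigl(g_J(a)-g_J(y)\bigr)\Bigr)d\theta .
\end{equation}
By \eqref{eq:star}, the integrand is at most $y\sum_{j=m}^{J}g_j(a)$. By Proposition~\ref{prop:layers}, the
integral of this quantity is $\OPT(N,n)-\OPT(m,n)$.
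\end{proof}

\subsection{Large $n$}

Here it is enough to value every recruit as we value the last one.

\begin{proof}[Proof of Theorem~\ref{thm:upper} when $K(n-1)\ge m$]
The assumption says that $K\ge J/n$. Since $g_j(a)$ is non-increasing in $j$, the left side of \eqref{eq:star} is
at least $Kg_J(a)\ge\frac Jn g_J(a)$. Now apply Lemma~\ref{lem:sufficient}. This proves the second statement of
the theorem.
\end{proof}

\subsection{Small $n$}

When sellers are scarce, the bound above gives away too much: in the hard instances $g_j(a)$ decays almost
geometrically, so the first recruits are worth more than the last. The next lemma expresses the right side of
\eqref{eq:star} through the same sequence $g_j(a)$. The lemma after it shows that the rate of decay changes slowly.

\begin{lemma}\label{lem:shift}
If $a\le y<1$, then $g_J(y)\ge g_{J+n}(a)$.
\end{lemma}
\begin{proof}
Given $S(a)$, the difference $S(a)-S(y)$ has distribution $\Bin\bigl(S(a),\frac{y-a}{1-a}\bigr)$. We have
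$S(a)\le n$ and $\frac{y-a}{1-a}\le y$. So this difference is stochastically at most $B_{J+n}-B_J\sim\Bin(n,y)$.
Both are independent of $B_J$. Hence
\[
    g_J(y)=\Prx\bigl[B_J+(S(a)-S(y))<S(a)\bigr]\ge\Prx[B_{J+n}<S(a)].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hazard}
Let $0<y<1$ and $1\le d\le n\le m$. Put $G_j=\Prx[B_j<d]$ and $\delta_j=1-G_{j+1}/G_j$. Then for all $j\ge m$,
\[
    0<\delta_j\le\delta_{j+1}\le\delta_j+c,\qquad\text{where}\quad c=\frac{n-1}{(m-n+1)^2}.
\]
\end{lemma}
\begin{proof}
Let $\tau=\min\{i:B_i=d\}$, so that $G_j=\Prx[\tau>j]$. For $i\ge d$, put
\[
    f_i=\Prx[\tau=i]=\binom{i-1}{d-1}y^d(1-y)^{i-d},
    \qquad
    r_i=\frac{f_{i+1}}{f_i}=(1-y)\Bigl(1+\frac{d-1}{i-d+1}\Bigr).
\]
Then $0\le r_i-r_{i+1}\le c$ for $i\ge m$. The quantity
\[
    \frac1{\delta_j}=\frac{G_j}{f_{j+1}}=1+r_{j+1}+r_{j+1}r_{j+2}+\cdots
\]
is therefore non-increasing in $j$, which proves $0<\delta_j\le\delta_{j+1}<1$.

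For the last inequality, write $\Ex_j$ for expectation conditioned on $\tau>j$. Then
$\Ex_j[r_\tau]=G_{j+1}/G_j=1-\delta_j$, and
\begin{align*}
    (1-\delta_j)(1-\delta_{j+1})=\frac{G_{j+2}}{G_j}&=\Ex_j[r_\tau r_{\tau+1}]\\
    &\ge\Ex_j[r_\tau]\,\Ex_j[r_{\tau+1}] &&\text{by Lemma~\ref{lem:corr}}\\
    &\ge(1-\delta_j)(1-\delta_j-c) &&\text{as $r_{\tau+1}\ge r_\tau-c$.}
\end{align*}
Dividing by $1-\delta_j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} when $K(n-1)<m$]
It remains to treat $K\ge\kappa\sqrt m+6$ with $K(n-1)<m$. In this case $K\ge7$ and $n\le m$. We verify
\eqref{eq:star}. By Lemma~\ref{lem:shift} we may replace $g_J(y)$ with $g_{J+n}(a)$. We then condition on
$S(a)=d$, and note that $d=0$ contributes nothing to either side. In the notation of Lemma~\ref{lem:hazard}, it
suffices to prove
\begin{equation}\label{eq:fixed}
    \sum_{j=m}^{J-1}G_j\ge\frac Jn\,(G_J-G_{J+n})\qquad\text{for each }1\le d\le n .
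\end{equation}

We begin with two numerical estimates. They use $5/8\le\kappa^2\le1$, which follows from $\kappa\ge\frac12\ln5$
and $e^u\ge1+u^2$. The first is
\begin{equation}\label{eq:num1}
    (K-4)^2=(K-6)^2+4K-20\ge\kappa^2m+K\ge\kappa^2J .
\end{equation}
The second is
\begin{equation}\label{eq:num2}
    J(K+n-1)\,c\le4 .
\end{equation}
This is trivial for $n=1$. For $n\ge2$ we have $K<m$, so $\phi=K/m\le1$. Also $\psi=m/K^2\le8/5$ and
$\phi\psi=1/K$. Expanding $(1-\phi)(8/5-\psi)\ge0$ gives $\phi+\psi\le8/5+1/K$. Since $n-1<m/K$ and $K\ge7$,
\[
    J(K+n-1)\,c\le\frac{(1+\phi)(1+\psi)}{(1-1/K)^2}
    \le\Bigl(\frac{13}5+\frac27\Bigr)\cdot\frac{49}{36}<4 .
\]

Now let $\delta=\delta_m$. Lemma~\ref{lem:hazard} gives $G_{J-i}\ge(1-\delta)^{-i}G_J\ge e^{i\delta}G_J$ for
$1\le i\le K$. Therefore
\begin{align*}
    \frac1{G_J}\sum_{j=m}^{J-1}G_j
    &\ge4+\sum_{i=1}^{K-4}e^{i\delta}\ge4+\frac{e^{(K-4)\delta}-1}{\delta}
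        &&\text{by comparison with an integral}\\
    &\ge4+\frac{e^{\kappa\delta\sqrt J}-1}{\delta} &&\text{by \eqref{eq:num1}}\\
    &\ge4+J\delta &&\text{as $e^{\kappa u}\ge1+u^2$ for all $u\ge0$.}
\end{align*}
For the other side of \eqref{eq:fixed},
\begin{align*}
    \frac Jn\cdot\frac{G_J-G_{J+n}}{G_J}=\frac Jn\sum_{j=J}^{J+n-1}\delta_j\frac{G_j}{G_J}
    &\le J\bigl(\delta+(K+n-1)c\bigr) &&\text{by Lemma~\ref{lem:hazard}}\\
    &\le J\delta+4 &&\text{by \eqref{eq:num2}.}
\end{align*}
This proves \eqref{eq:fixed}, and Lemma~\ref{lem:sufficient} completes the proof.
\end{proof}

Rounding up, and using $m/(n-1)\le2m/n$ for $n\ge2$, we obtain $k^*(m,n)\le2\mu+8$.

\section{A Lower Bound for All Mechanisms}\label{sec:lower}

One might hope that a mechanism which randomizes, or which estimates a price from the other bids, needs far fewer
recruits than $\BTR$. We show that it does not.

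\begin{theorem}\label{thm:lower}
For all $m$ and $n$, $k^*(m,n)\ge\max\{1,\mu/1000\}$. Moreover, if $m\to\infty$ and $n=o(\sqrt m)$, then
$k^*(m,n)=(\kappa+o(1))\sqrt m$.
\end{theorem}

The bound $k^*\ge1$ is a form of the impossibility theorem of \citet{MS83}; we include its short proof in
Appendix~\ref{app:proofs}. For the rest of the theorem we use two pairs of distributions. The first pair forces a
successful mechanism to serve a buyer of small value, so that it can collect little money from the buyers. The
mechanism then cannot afford a seller of moderate cost, and the second pair makes this failure expensive. The
second pair consists of two-point distributions, in the spirit of the logarithmic bound of \citet{BGG20}.

Fix an admissible successful mechanism with $k\ge1$ recruits, and suppose that
\[
    \eta=\frac{kn}m\le\frac1{200}.
\]
In particular $n\le m$. Permuting the buyers and the sellers at random before running the mechanism preserves
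admissibility and success. So we may assume that it treats the agents on each side symmetrically.

For a profile $P$, let $D(P)\ge0$ be the first best of $P$ minus the mechanism's expected gains from trade on $P$.
Success means that, for every pair of distributions with $F_B$ dominating $F_S$,
\begin{equation}\label{eq:success}
    \Ex[D]\le\OPT(N,n)-\OPT(m,n).
\end{equation}

\begin{definition}[Test profiles]
Let $\varepsilon,\sigma\in(0,1)$. In the profile $P_0$, $n$ buyers have value $1$, the other buyers have value
$0$, and all sellers have cost $0$. The profile $P_1$ is $P_0$ with one value lowered from $1$ to $\varepsilon$.
The profile $P_2$ is $P_0$ with one cost raised from $0$ to $\sigma$. Let $\alpha$ be the probability that the
buyer of value $\varepsilon$ is \emph{not} served in $P_1$. Let $\beta$ be the probability that the seller of cost
$\sigma$ sells in $P_2$.
\end{definition}

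We identify profiles that differ only by permutations of the buyers and of the sellers.

\begin{lemma}\label{lem:incentive}
$D(P_1)\ge\varepsilon\alpha$, \ $D(P_2)\ge(1-\sigma)(1-\beta)$, \ and \ $\sigma\beta\le\varepsilon+\alpha$.
\end{lemma}
\begin{proof}
In $P_1$ the first best is $n-1+\varepsilon$, and the mechanism obtains at most $n-1+\varepsilon(1-\alpha)$. In
$P_2$ the first best is $n-\sigma$. The mechanism buys at most $n-1+\beta$ copies in expectation, at expected cost
$\sigma\beta$, so it obtains at most $n-1+(1-\sigma)\beta$. This proves the first two claims.

Now consider $P_0$. A buyer of value $1$ may report $\varepsilon$. She is then served with probability $1-\alpha$,
and by individual rationality in $P_1$ she pays at most $\varepsilon(1-\alpha)$ in expectation. Hence her truthful
utility is at least $(1-\varepsilon)(1-\alpha)\ge1-\varepsilon-\alpha$. A seller may report $\sigma$ and receive
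at least $\sigma\beta$, so her truthful utility is at least $\sigma\beta$. The other buyers have non-negative
utility. As there is no deficit, the utilities sum to at most the gains from trade, which are at most $n$. Thus
$n(1-\varepsilon-\alpha)+n\sigma\beta\le n$.
\end{proof}

\begin{lemma}\label{lem:first}
$D(P_1)\le11\eta$. Consequently, $\beta\le2\sqrt{11\eta}/\sigma$.
\end{lemma}
\begin{proof}
Put
\[
    x=\frac{2(n-1)}{N+n},\qquad w=\frac{1-x}{N-n+1},\qquad \pi=\Prx[\Bin(N,x)=n-1].
\]
Since $1-x=\frac{N-n+2}{N+n}$, we have $w\le\frac2{N+n}$ and $x+w\le2n/m$. Let every cost be $0$. Let a value be
$1$ with probability $x$, $\varepsilon$ with probability $w$, and $0$ otherwise. Dominance is clear.

Given that exactly $n-1$ values equal $1$, each of the other $N-n+1$ values is $\varepsilon$ with probability
$1/(N-n+1)$. Exactly one of them is $\varepsilon$ with probability at least $1/e$. So $P_1$ occurs with
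probability at least $\pi/e$.

We next claim that
\[
    \Prx[\Bin(j,x)\le n-1]\le2\pi(1-x)^{-k}\qquad\text{for }m\le j\le N .
\]
For $n=1$ this holds because $x=0$ and $\pi=1$. For $n\ge2$ it is Lemma~\ref{lem:tail} with $L=N$, $p=x$ and
$\ell=n-1$, for which $\lambda=1/2$.

Every threshold $\theta<1$ has $a=0$ and $x\le y\le x+w$, and every threshold $\theta\ge1$ has $y=0$. Therefore
\begin{align*}
    \frac\pi e\,D(P_1)&\le(x+w)\sum_{j=m}^{N-1}\Prx[\Bin(j,x)\le n-1]
        &&\text{by \eqref{eq:success} and Proposition~\ref{prop:layers}}\\
    &\le\frac{4\eta\pi}{1-2\eta} &&\text{as $k(x+w)\le2\eta$ and $(1-x)^k\ge1-2\eta$.}
\end{align*}
Since $4e/0.99<11$, the first claim follows. For the second, choose $\varepsilon=\sqrt{11\eta}<1$.
Lemma~\ref{lem:incentive} then gives $\alpha\le\varepsilon$ and $\sigma\beta\le2\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $0<z\le p<1$, and suppose that $\lambda=\frac{n(1-p)}{(N-n+1)p}<1$. Then
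\begin{equation}\label{eq:second}
    (1-\sigma)(1-\beta)\,nz(1-z)^{n-1}\le\frac\lambda{1-\lambda}\bigl((1-p)^{-k}-1\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let a value be $1$ with probability $p$ and $0$ otherwise. Let a cost be $\sigma$ with probability $z$ and $0$
otherwise. Dominance holds because $z\le p$ and $\sigma<1$. With $\pi=\Prx[\Bin(N,p)=n]$, the profile $P_2$ occurs
with probability $\pi nz(1-z)^{n-1}$. On the other hand,
\begin{align*}
    \OPT(N,n)-\OPT(m,n)&\le p\sum_{j=m}^{N-1}\Prx[\Bin(j,p)<n] &&\text{by Proposition~\ref{prop:layers}}\\
    &\le\frac{\lambda\pi}{1-\lambda}\sum_{i=1}^kp(1-p)^{-i} &&\text{by Lemma~\ref{lem:tail}}\\
    &=\frac{\lambda\pi}{1-\lambda}\bigl((1-p)^{-k}-1\bigr).
\end{align*}
The claim follows from \eqref{eq:success} and Lemma~\ref{lem:incentive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=k^*(m,n)\ge1$, and suppose that $k<\mu/1000$. Then $\mu>1000$, $n<m/1000$ and $\eta\le k/\mu<1/1000$. Take
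\[
    \sigma=\frac12,\qquad p=\frac3\mu,\qquad z=\frac\mu m .
\]
Here $z\le p$ because $\mu^2\le m$, and $nz\le1$ because $\mu\le m/n$. Lemma~\ref{lem:first} gives
$\beta\le4\sqrt{0.011}<1/2$. Also $(1-z)^{n-1}\ge1/e$. So the left side of \eqref{eq:second} is at least
$nz/(4e)$.

For the right side, $\lambda\le\frac n{(m-n)p}\le\frac{nz}2\le\frac12$, so $\lambda/(1-\lambda)\le nz$. Since
$kp<0.003$, we also have $(1-p)^{-k}-1\le\frac{kp}{1-kp}<0.01$. Thus \eqref{eq:second} implies $1/(4e)<0.01$, a
contradiction.

Now let $n=o(\sqrt m)$. Theorem~\ref{thm:upper} gives $k\le\kappa\sqrt m+8$, so $\eta\to0$. Take
$\sigma=\eta^{1/4}$; then $\beta\to0$ by Lemma~\ref{lem:first}. Let $u$ attain the maximum in the definition of
$\kappa$, and take $p=z=u/\sqrt m$. Then $(1-z)^{n-1}\to1$ and $\lambda=(1+o(1))\frac n{mp}\to0$. Inequality
\eqref{eq:second} becomes
\[
    (1-p)^{-k}-1\ge(1-o(1))\,mp^2=(1-o(1))\,u^2 .
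\]
Taking logarithms gives $k\ge(1-o(1))\frac{\ln(1+u^2)}u\sqrt m=(\kappa-o(1))\sqrt m$.
\end{proof}

For larger $n$, the constant in the second bound of Theorem~\ref{thm:upper} is also correct for $\BTR$ itself. We
do not know whether another mechanism can improve this constant.

\begin{proposition}\label{prop:btr}
If $n/\sqrt m\to\infty$ and $n/m\to0$, then the least number of recruits with which $\BTR$ is successful is
$(1+o(1))\,m/n$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, fix $\rho<1$ and let $k\le\rho m/n$. Choose
constants $\gamma>1$ and $\sigma\in(0,1)$ with $\rho e^{(\gamma-1)\rho}<1-\sigma$. Use the distributions from the
proof of Lemma~\ref{lem:second} with $p=z=\gamma n/m$, and let $\pi=\Prx[\Bin(N,p)=n]$.

Fix an integer $i\ge0$. $\BTR$ loses $1-\sigma$ whenever exactly $n-i\ge1$ values equal $1$ and more than $i$
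costs equal $\sigma$. The first event has probability $(\gamma^{-i}+o(1))\pi$. The second is independent of it and
has probability $1-o(1)$, because $np\to\infty$. Summing over an arbitrarily large fixed range of $i$,
\[
    \OPT(N,n)-\BTR(N,n)\ge(1-\sigma-o(1))\,\frac{\gamma\pi}{\gamma-1}.
\]

Uniformly for $m\le j<N$, we have
\[
    \frac{\Prx[\Bin(j,p)=n]}{\Prx[\Bin(j+1,p)=n]}=\frac{1-n/(j+1)}{1-p}=1+(\gamma-1+o(1))\frac nm ,
\]
so $\Prx[\Bin(j,p)=n]\le(e^{(\gamma-1)\rho}+o(1))\pi$. Apply Lemma~\ref{lem:tail} with $L=j$ and $\ell=n$, for
which $\lambda\to1/\gamma$. Together with Proposition~\ref{prop:layers} and $kp\le\rho\gamma$, this gives
\[
    \OPT(N,n)-\OPT(m,n)\le\bigl(\rho e^{(\gamma-1)\rho}+o(1)\bigr)\frac{\gamma\pi}{\gamma-1}.
\]
Hence $\BTR(N,n)<\OPT(m,n)$ for large $m$.
\end{proof}

\section{A Tight Bound for Pricing at a Sample}

The threshold-by-threshold analysis also closes a second gap in \citet{BGG20}. There is one buyer with value $b$
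and one seller with cost $s$. A price $v$ is drawn independently from $F_B$, and the two trade if $s\le v\le b$.

\begin{theorem}\label{thm:sample}
If $F_B$ dominates $F_S$, the expected gains from trade of pricing at a sample are at least
$\frac38\OPT(1,1)$. The constant $\frac38$ cannot be increased.
\end{theorem}
\begin{proof}
Let $U$, $V$ and $W$ be the quantiles of the buyer, the seller and the price. The expected gains are the integral
over $\theta$ of the probability that trade occurs and $s\le\theta<b$. This happens on each of the following two
disjoint events.
\begin{enumerate}[(I)]
\item $U<W<y$ and $V\ge a$. Here $b\ge v>\theta\ge s$. The probability is $y^2(1-a)/2$.
\item $U<y\le W\le V$. Here $b>\theta\ge v\ge Q_B(V)\ge s$. The probability is $y(1-y)^2/2$.
\end{enumerate}
The two probabilities sum to at least
\[
    y(1-a)\,\frac{y+(1-y)^2}2\ge\frac38\,y(1-a).
\]
By Proposition~\ref{prop:layers}, $\OPT(1,1)=\int_0^\infty y(1-a)\,d\theta$. This proves the guarantee.

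For tightness, let $F_B$ be an equal mixture of the uniform distributions on $[0,\varepsilon]$ and
$[1,1+\varepsilon]$. Let $F_S$ be an equal mixture of the uniform distributions on $[0,\varepsilon]$ and
$[\varepsilon,2\varepsilon]$. For small $\varepsilon$, dominance holds and $\OPT(1,1)=\frac12+O(\varepsilon)$. A
buyer with $b\ge1$ trades at a price $v\ge1$ with probability $\frac14$, and at a price $v\le\varepsilon$ with
probability $\frac18$. So the expected gains are $\frac12\cdot\frac38+O(\varepsilon)$.
\end{proof}

\appendix

\section{Results}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Quantity & \citet{BGG20} & This paper\\ \hline\hline
Recruits, $n=1$ & between $\lfloor\log_2m\rfloor$ and $4\sqrt m$ & $(\kappa+o(1))\sqrt m$\\ \hline
Recruits, $n=o(\sqrt m)$ & at most $n(m+4\sqrt m)$ & $(\kappa+o(1))\sqrt m$\\ \hline
Recruits, $n\le\sqrt m$ & at most $n(m+4\sqrt m)$ & $\Theta(\sqrt m)$\\ \hline
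Recruits, $\sqrt m\le n\le m$ & at most $n(m+4\sqrt m)$ & $\Theta(m/n)$\\ \hline
Guarantee of pricing at a sample & between $1/4$ and $7/16$ & $3/8$\\ \hline
\end{tabular}
\caption{Bounds under stochastic dominance. The earlier lower bound on recruits is for anonymous deterministic
mechanisms; ours are for all admissible mechanisms.}\label{tab:results}
\end{table}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
The quantity $\max\{b_i-s_i,0\}$ is the length of the set of thresholds with $s_i\le\theta<b_i$. With $j$ buyers,
the number of indices $i$ that satisfy this condition is $\min\{B_j,S(a)\}$. This gives the first formula. Buyer
$j+1$ raises the minimum by one exactly when $U_{j+1}<y$ and $B_j<S(a)$, which has probability $y\,g_j(a)$. Summing
over $j$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Let $W'$ be an independent copy of $W$. The product $(\varphi(W)-\varphi(W'))(\psi(W)-\psi(W'))$ is non-negative in
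the first case and non-positive in the second. Its expectation is twice the covariance of $\varphi(W)$ and
$\psi(W)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\pi_i=\Prx[\Bin(L,p)=i]$. Since $\binom ji\le\binom Li$, we have $\Prx[\Bin(j,p)=i]\le(1-p)^{j-L}\pi_i$. For
$1\le i\le\ell$,
\[
    \frac{\pi_{i-1}}{\pi_i}=\frac{i(1-p)}{(L-i+1)p}\le\lambda .
\]
Hence $\pi_{\ell-i}\le\lambda^i\pi$ for $0\le i\le\ell$, and both bounds follow by summing a geometric series.
\end{proof}

\begin{proof}[Proof that $k^*(m,n)\ge1$]
Suppose that an admissible mechanism is successful with $k=0$. Let $F_B=F_S$ be uniform on
$\{0,\frac14,\frac34,1\}$. Then the mechanism must attain the first best on every profile with entries in this
set. Let $h=\min\{m,n\}$. Consider the profile in which $h$ buyers have value $1$, $h$ sellers have cost $0$, any
other buyers have value $0$, and any other sellers have cost $1$.

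A buyer of value $1$ who reports $\frac14$ must still be served, and pays at most $\frac14$ in expectation. A
seller of cost $0$ who reports $\frac34$ must still sell, and receives at least $\frac34$ in expectation. By
truthfulness, each of these $2h$ agents has utility at least $\frac34$. The total utility is then at least
$\frac32h$, while the gains from trade are $h$. So the mechanism runs a deficit, a contradiction.
\end{proof}

\end{document}
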